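\documentclass[a4paper,12pt]{report}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bBr}{\mathbf{Br}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\bHom}{\mathbf{Hom}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
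\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\begin{center}
{\Large\bf THE INVERSE PROBLEM FOR THE $p$-PRIMARY\\[0.5em] BRAUER GROUP IN CHARACTERISTIC $p$}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\chapter*{Abstract}

Fix an algebraically closed field $k$ of characteristic $p>0$, and let $X$ range over the smooth projective varieties over $k$. This paper determines what $\Br(X)[p^\infty]$ can be modulo its divisible part, together with its algebraic and infinitesimal structure.

In the first part, we regard $\Br(X)[p^\infty]$ as an fppf sheaf $\bBr_X$ and obtain an exact sequence
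\[0\rightarrow(\Q_p/\Z_p)^{r-\rho}\rightarrow\bBr_X\rightarrow\bB_X\rightarrow 0.\]
Here $\bB_X$ contains a connected $p$-divisible group whose quotient is a commutative group scheme of finite type killed by a power of $p$.

In the second part, we prove that there is no other restriction: every sheaf of this shape is $\bB_X$ for a smooth projective threefold $X$. When $p$ is odd, we can also arrange that $r=\rho$.

The third part draws the consequences. Every commutative unipotent algebraic group is the Brauer group of a smooth projective threefold. Every commutative formal group of finite type, smooth or not, is the formal Brauer group of a smooth projective threefold.

\tableofcontents

\chapter*{Notation}
\begin{itemize}
\item $k$ is algebraically closed of characteristic $p>0$, $W=W(k)$ and $K=W[1/p]$. Varieties over $k$ are connected.
\item $\W_n$ is the group scheme of Witt vectors of length $n$, and $N^\vee$ is the Cartier dual of $N$.
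\item Sheaves are abelian fppf sheaves on $k$-schemes of finite type, and cohomology is fppf unless stated otherwise. Taking $k$-points is exact and commutes with sheafification.
\item An \emph{isogeny} is a surjection of sheaves whose kernel is a finite group scheme.
\item $\bH^i(\cY,\cF)$ is the sheaf associated to $T\mapsto\HH^i(\cY\times T,\cF)$, for a stack $\cY$.
\item $\mu:=\mu_{p^\infty}$, \ $\bH_\cY:=\bH^2(\cY,\mu)$, \ $\bPic_\cY:=\bH^1(\cY,\G_m)$, \ $\bBr_X:=\bH^2(X,\G_m)[p^\infty]$.
\item $\rho$ is the rank of $\NS(X)$, and $r$ is the rank of the slope $1$ part of $\HH^2_\cris(X/W)$.
\item $A$ always denotes a finite local $k$-algebra, and $\cU_A:=\Ker(\mathrm{Res}_{A/k}\G_m\rightarrow\G_m)$. This group is an iterated extension of copies of $\G_a$.
\item The \emph{completion} of a sheaf $\cF$ is the functor $\widehat{\cF}(A)=\Ker(\cF(A)\rightarrow\cF(k))$.
\end{itemize}

\chapter*{Introduction}

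The Brauer group $\Br(X)=\HH^2(X,\G_m)$ of a smooth projective variety $X$ over $k$ is a torsion group. For a prime $\ell\neq p$, Grothendieck's calculation gives its $\ell$-primary part as $(\Q_\ell/\Z_\ell)^{b_2-\rho}$ plus a finite group. At the prime $p$, two new phenomena appear.

First, Brauer classes can move in algebraic families. The work of Illusie and Raynaud \cite{Il,IR}, in the form given in Yang's thesis \cite[Section 1.4]{Ya1}, yields a decomposition
\begin{equation}\label{known}
\Br(X)[p^\infty]\cong(\Q_p/\Z_p)^{r-\rho}\oplus\HH^3(X,\Z_p(1))[p^\infty].
\end{equation}
The second summand has finite exponent. It is a quasi-algebraic group, with a unipotent identity component $U$ and a finite component group $J$. Second, Brauer classes have infinitesimal deformations, which make up the formal Brauer group $\widehat{\Br}(X)$ of Artin and Mazur \cite{AM}.

This paper answers the question of which groups occur. The families studied so far obey strong constraints. The formal Brauer group of a K3 surface has height at most $10$ or is $\widehat{\G}_a$ \cite{Ar}. For a principally polarized abelian variety and $p$ odd, Grammatica, Skorobogatov and Yang show that $U$ is killed by $p^{\dim U[p]}$ \cite{GSY}, so $U$ is never $\W_2$. The isogeny classes of $U$ have been listed for abelian varieties of dimension at most five \cite{Ya1,GSY,Ya2}, and Zhang \cite{Zh} has developed a structure theory for the dominoes that govern $U$. Grammatica \cite{Gr} has constructed Artin--Mazur formal groups that are not smooth. In degree one there is a general constraint: the formal group of a Picard variety satisfies Manin's symmetry condition \cite{Ma}.

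Both phenomena are recorded by the sheaf $\bBr_X$, whose general form is the subject of Part \ref{Part1}.

\begin{definition*}
A \emph{bounded group} is a commutative group scheme of finite type over $k$ killed by a power of $p$. A sheaf is \emph{admissible} if it contains a connected $p$-divisible group with bounded quotient.
\end{definition*}

The following refinement of (\ref{known}) is a short consequence of the representability theorem of Bragg and Olsson \cite{BO} (see Theorem \ref{structure}).

\begin{theorem*}
For every smooth projective variety $X$ over $k$, there is an exact sequence
\[0\rightarrow(\Q_p/\Z_p)^{r-\rho}\rightarrow\bBr_X\rightarrow\bB_X\rightarrow0\]
in which $\bB_X$ is admissible and $\bB_X(k)=\HH^3(X,\Z_p(1))[p^\infty]$.
\end{theorem*}

Our main result, proved in Part \ref{Part2}, is the converse (see Theorem \ref{main}).

\begin{theorem*}
For every admissible sheaf $\cB$, there is a smooth projective threefold $X$ over $k$ such that
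\[\bBr_X\cong\cB\times(\Q_p/\Z_p)^{r-\rho}.\]
If $p$ is odd, or if $\cB$ is bounded, one can take $r=\rho$, so that $\bBr_X\cong\cB$.
\end{theorem*}

Thus the sheaves $\bB_X$ are exactly the admissible sheaves, in every characteristic. Dimension three is the smallest in which this holds. In Part \ref{Part3} we translate the theorem back to the classical invariants (see Corollaries \ref{unip} and \ref{formal}).

\begin{corollary*}
The following statements hold.

{\rm (1)} Every commutative unipotent algebraic group over $k$, connected or not, is the Brauer group of a smooth projective threefold, compatibly with the quasi-algebraic structures.

{\rm (2)} Every connected commutative formal group of finite type over $k$, smooth or not, is the formal Brauer group of a smooth projective threefold.
\end{corollary*}

Both statements are about isomorphism classes, although connected unipotent groups and formal groups vary in continuous families. The point of the proof is that the problem is nevertheless invariant under isogeny. In Chapter \ref{ChapOp} we work with quotient stacks $\cY$ that have no $p$-primary cohomology in degree one. We show that passing to a gerbe divides $\bH_\cY$ by any chosen finite subgroup scheme and creates no new classes. In Chapter \ref{ChapCalc} it then suffices to construct three kinds of groups up to isogeny. Finite group schemes and the groups $\W_n$ come from classifying stacks. Isoclinic $p$-divisible groups come from a product of two abelian varieties with nearly equal CM types, divided by a finite group that removes the unwanted part of $\HH^2(\cO)$.

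Several ingredients have earlier sources. The passage from a stack to a variety is the construction of Godeaux and Serre \cite{Se1}, extended to group schemes by Raynaud \cite{Ra2}. See \cite{ABM} for a recent use, and \cite{LY} for an application to de Rham--Witt cohomology. The Lefschetz theorem that we prove for it is close to that of Cotner and Zavyalov \cite{CZ}. The appearance of homomorphisms between finite group schemes in Brauer groups is modelled on Skorobogatov's formulas for products and abelian varieties, see \cite{Sk} and \cite[Chapter 3]{Ya1}.

We do not determine the possible values of $r-\rho$, a question tied to the Tate conjecture. Nor do we determine which admissible sheaves occur for surfaces. These questions are discussed in Section \ref{open}.

\part{The General Form of the Brauer Sheaf}\label{Part1}

\chapter{Basic Theory}

\section{Bounded Groups and Admissible Sheaves}

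A bounded group has no nonzero abelian variety as a quotient, so it is affine. Bounded groups are stable under kernels, cokernels and extensions of sheaves. Each of them has a finite filtration with quotients among $\G_a$, $\alpha_p$, $\Z/p$ and $\mu_p$. For these facts see \cite[Chapters III and IV]{DG}.

\begin{lemma}\label{detect}
A homomorphism of bounded groups that is bijective on $A$-points for every $A$ is an isomorphism.
\end{lemma}
\begin{proof}
The kernel has one $k$-point and no nonzero tangent vector, so it is trivial. Hence the map is a closed immersion. Its image contains every finite subscheme of the target, so its ideal is zero.
\end{proof}

\begin{lemma}\label{cover}
For every admissible sheaf $\cB$, there is an isogeny
\[\prod_i D_i\times\prod_j\W_{n_j}\times N\longrightarrow\cB.\]
Here the products are finite, each $D_i$ is a nonzero connected isoclinic $p$-divisible group, and $N$ is a finite commutative group scheme of $p$-power order. If $\cB$ is bounded, no $D_i$ occurs.
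\end{lemma}
\begin{proof}
Let $D\subset\cB$ be a connected $p$-divisible group such that $\cB/D$ is bounded, say killed by $p^n$. By the snake lemma, $G=\cB[p^n]$ is an extension of $\cB/D$ by $D[p^n]$. So $G$ is bounded and $D\times G\rightarrow\cB$ is an isogeny.

Let $U=G^\circ_\red$. For large $a$, the iterated Frobenius $F^a$ maps $G^\circ$ into $U^{(p^a)}$, and it maps $U$ onto $U^{(p^a)}$. Hence $G^\circ=U+\Ker(F^a)$. Let $N$ be generated by $\Ker(F^a)$ and one $k$-point from each component of $G$. Then $N$ is finite and $U\times N\rightarrow G$ is an isogeny.

Finally, $U$ is a smooth connected commutative unipotent group, so it receives an isogeny from a product of groups $\W_{n_j}$ \cite[VII, no.~10]{Se2}. By the Dieudonn\'e--Manin theorem, $D$ receives an isogeny from a product of isoclinic groups.
\end{proof}

\section{Interlude: Quotient Stacks and Representability}

\begin{definition}
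A \emph{quotient stack} means a stack $\cY=[Y/\Gamma]$, where $Y$ is a smooth projective variety and $\Gamma$ is a finite group scheme, not necessarily commutative, acting on $Y$. It is \emph{of abelian type} if $Y$ can be taken to be the underlying variety of an abelian variety, possibly of dimension zero.
\end{definition}

A quotient stack is smooth, has a $k$-point, and satisfies $\HH^0(\cY,\cO)=k$. The last property gives
\begin{equation}\label{H0}
\bH^0(\cY,G)=G
\end{equation}
for every affine group scheme $G$, and hence for every filtered union of such groups.

\begin{theorem}[Bragg--Olsson]\label{BOthm}
Let $Z$ be a projective $k$-scheme, not necessarily reduced. Then $\bH^i(Z,\mu_{p^n})$ is represented by a group scheme of finite type over $k$ for all $i$ and $n$.
\end{theorem}
\begin{proof}
See \cite{BO}. The statement is also recalled in \cite[Section 2.2]{Ya1}.
\end{proof}

\begin{corollary}\label{rep}
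For a quotient stack $\cY$, the sheaves $\bH^i(\cY,\mu_{p^n})$ are bounded groups.
\end{corollary}
\begin{proof}
The descent spectral sequence $E_1^{ab}=\bH^b(Y\times\Gamma^a,\mu_{p^n})\Rightarrow\bH^{a+b}(\cY,\mu_{p^n})$ consists of bounded groups.
\end{proof}

\section{The Structure Theorem}

\begin{theorem}\label{structure}
Let $X$ be a smooth projective variety over $k$. Regard the maximal divisible subgroup $(\Q_p/\Z_p)^{r-\rho}$ of $\Br(X)[p^\infty]$ as a constant subsheaf of $\bBr_X$. Then the quotient $\bB_X$ is admissible, and $\bB_X(k)=\HH^3(X,\Z_p(1))[p^\infty]$.
\end{theorem}
\begin{proof}
The Kummer sequence gives
\begin{equation}\label{Kummer}
0\rightarrow\bPic_X/p^n\rightarrow\bH^2(X,\mu_{p^n})\rightarrow\bBr_X[p^n]\rightarrow0.
\end{equation}
The first term is a finite group scheme, because the Picard variety is $p$-divisible and $\NS(X)$ is finitely generated. So $\bBr_X[p^n]$ is bounded.

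The groups $(p^n\bBr_X)[p]=p^n(\bBr_X[p^{n+1}])$ form a decreasing chain of closed subschemes of $\bBr_X[p]$. Choose $n$ from which the chain is constant, and put $D=p^n\bBr_X$. Then $D[p]=(p^jD)[p]$ for all $j$. If $x$ is a section of $D[p^j]$, we can therefore write locally $p^{j-1}x=p^jy$ with $y$ in $D$, and then $x-py$ lies in $D[p^{j-1}]$. By induction on $j$, we get $D=pD$.

It follows that $D(k)$ is the maximal divisible subgroup of $\Br(X)[p^\infty]$. By (\ref{known}), the group $D[p]$ has finitely many $k$-points, so it is finite. Thus $D$ is a $p$-divisible group, equal to $D^\circ\times(\Q_p/\Z_p)^{r-\rho}$. Since $D=p^nD$, we have $\bBr_X=D+\bBr_X[p^n]$, so $\bB_X/D^\circ=\bBr_X/D$ is bounded. The last assertion follows from (\ref{known}).
\end{proof}

\begin{remark}\label{quasi}{\rm
For large $n$, the quasi-algebraic group $\HH^3(X,\Z_p(1))[p^\infty]$ is the quotient of the perfection of $\bH^2(X,\mu_{p^n})$ by a finite group \cite[Sections 1.1 and 1.4]{Ya1}. It is therefore the perfection of $\bB_X[p^n]$. In particular, $\bB_X$ determines $U$, $J$ and the extension between them.}
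\end{remark}

\part{Varieties with Prescribed Brauer Sheaf}\label{Part2}

\chapter{Operations on Quotient Stacks}\label{ChapOp}

It is more convenient to work with $\bH_\cY=\bH^2(\cY,\mu)$ than with the Brauer sheaf, from which it differs only by classes of line bundles. In this chapter we show how to form products of these sheaves, how to divide them by finite subgroups, and how to move them from a stack to a threefold.

We will twice use the following description of $\mu_p$-cohomology \cite[III.4]{Mi}. On a smooth $k$-scheme $Z$, we have $R\Gamma(Z,\mu_p)=R\Gamma_{\mathrm{\acute et}}(Z,\nu)[-1]$ with $\nu=\cO^\times/\cO^{\times p}$. There are exact sequences of \'etale sheaves, functorial in $Z$:
\begin{equation}\label{star}
\begin{gathered}
0\rightarrow\cO\xrightarrow{F}\cO\xrightarrow{d}B\Omega^1\rightarrow0,\qquad
0\rightarrow B\Omega^1\rightarrow Z\Omega^1\xrightarrow{C}\Omega^1\rightarrow0,\\
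0\rightarrow\nu\xrightarrow{d\log}Z\Omega^1\xrightarrow{1-C}\Omega^1\rightarrow0.
\end{gathered}
\end{equation}
Here $B\Omega^1$ and $Z\Omega^1$ are the exact and the closed forms, and $C$ is the Cartier operator.

\section{Stacks without Cohomology in Degree One}

\begin{definition}
A quotient stack $\cY$ is \emph{$1$-acyclic} if $\bH^1(\cY,\mu_p)=0$.
\end{definition}

The bounded group $\bH^1(\cY,\mu_p)=\bPic_\cY[p]$ has $k$-points $\HH^1(\cY,\mu_p)$ and tangent space $\HH^1(\cY,\cO)$. So $\cY$ is $1$-acyclic if and only if these two groups vanish.

\begin{lemma}\label{acyclic}
Let $\cY$ be $1$-acyclic. Then the following statements hold.

{\rm (1)} $\bH^1(\cY,G)=0$ and $\HH^1(\cY,G)=0$ for every bounded group $G$.

{\rm (2)} $\bH_\cY[p^n]=\bH^2(\cY,\mu_{p^n})$, and this is a bounded group.

{\rm (3)} $\bH_\cY(A)=\HH^2(\cY,\mu)\oplus\HH^2(\cY,\cU_A)$, functorially in $A$.
\end{lemma}
\begin{proof}
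(1) The sheaf vanishes for $G=\mu_p$ and $G=\G_a$. It vanishes for $\alpha_p$ and $\Z/p$ by (\ref{H0}), since these are kernels of surjective endomorphisms of $\G_a$. The general case follows by filtration, and the second assertion follows by taking $k$-points.

(2) By (1) we have $\bH^1(\cY,\mu)=0$. Now use $0\rightarrow\mu_{p^n}\rightarrow\mu\rightarrow\mu\rightarrow0$ and Corollary \ref{rep}.

(3) The sequence $0\rightarrow\mu\rightarrow\G_m\rightarrow\G_m[1/p]\rightarrow0$ shows that $\HH^i(A,\mu)=0$ for $i>0$. As $\bH^1(\cY,\mu)=0$, the Leray spectral sequence gives $\bH_\cY(A)=\HH^2(\cY_A,\mu)$. We also have
\[R\Gamma(\cY_A,\G_m)=R\Gamma(\cY,\G_m)\oplus R\Gamma(\cY,\cU_A),\]
and a power of $p$ kills the second summand. The same sequence then gives $R\Gamma(\cY_A,\mu)=R\Gamma(\cY,\mu)\oplus R\Gamma(\cY,\cU_A)$.
\end{proof}

\begin{lemma}\label{compare}
Let $\cY'\rightarrow\cY$ be a morphism of quotient stacks, with $\cY$ $1$-acyclic. Suppose that the cone of $R\Gamma(\cY,G)\rightarrow R\Gamma(\cY',G)$ lies in $D^{\geqslant3}$ for $G=\mu_p$ and $G=\G_a$. Then $\cY'$ is $1$-acyclic and $\bH_\cY\cong\bH_{\cY'}$.
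\end{lemma}
\begin{proof}
The hypothesis gives isomorphisms in degrees at most $2$, so $\cY'$ is $1$-acyclic. The hypothesis also passes to extensions and filtered unions, hence to $G=\mu$ and $G=\cU_A$. By Lemma \ref{acyclic}(3), the map $\bH_\cY\rightarrow\bH_{\cY'}$ is bijective on $A$-points. Apply Lemma \ref{detect} to the $p^n$-torsion.
\end{proof}

\begin{lemma}\label{product}
Let $\cY$ be a quotient stack. Then the following statements hold.

{\rm (1)} If $\cY'$ is $1$-acyclic, pullback gives $\bH_\cY\oplus\bH_{\cY'}\cong\bH_{\cY\times\cY'}$.

{\rm (2)} If $\cP\rightarrow\cY$ is the projective bundle of a vector bundle of rank at least $2$, then $\bH_\cP\cong\bH_\cY\oplus\Q_p/\Z_p$. The second summand comes from $\cO(1)$.

{\rm (3)} If $\cY$ is also $1$-acyclic, then so are $\cY\times\cY'$ and $\cP$.
\end{lemma}
\begin{proof}
For the projection $\pi\colon\cY\times\cY'\rightarrow\cY$, we have $\pi_*\mu=\mu$, $R^1\pi_*\mu=0$ and $R^2\pi_*\mu=\bH_{\cY'}$. So $\bH^1(-,\mu)=\bPic[p^\infty]$ is unchanged under $\pi^*$. By (\ref{H0}) there is an exact sequence $0\rightarrow\bH_\cY\rightarrow\bH_{\cY\times\cY'}\rightarrow\bH_{\cY'}$, and the second projection splits the last map.

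Projective space is $1$-acyclic. By Lemmas \ref{acyclic} and \ref{detect}, the class of $\cO(1)$ gives $\bH_{\Pj^m}=\Q_p/\Z_p$. The same argument therefore applies to $\cP\rightarrow\cY$, with $\cO(1)$ providing the splitting.
\end{proof}

\section{Interlude: Classifying Stacks and Gerbes}

In this section, $M$ is a finite commutative group scheme of $p$-power order.

\begin{lemma}\label{BM}
We have $\bH^1(BM,\mu)=M^\vee$. The sheaf $\bH_{BM}$ is associated to the presheaf of central extensions of $M$ by $\G_m$, and the commutator embeds it in the sheaf of bilinear maps $M\times M\rightarrow\G_m$.
\end{lemma}
\begin{proof}
We have $\bPic_{BM}=M^\vee$. A class in $\HH^2(BM\times T,\G_m)$ becomes trivial at the base point locally on $T$, and it is then given by a central extension of $M_T$ by $\G_m$. If the commutator is trivial, the extension is commutative, and it splits locally by \cite[VIII, 3.3.1]{SGA7}. So the commutator is injective on $\bH^2(BM,\G_m)$. In particular, $\bH^1(BM,\G_m)$ and $\bH^2(BM,\G_m)$ are killed by a power of $p$, and we may replace $\G_m$ by $\mu$ in both.
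\end{proof}

\begin{lemma}\label{gerbe}
A gerbe $\cY'$ banded by $M$ over a quotient stack $\cY$ of abelian type is again a quotient stack of abelian type.
\end{lemma}
\begin{proof}
Write $\cY=[Y/\Gamma]$ with $Y$ an abelian variety. By rigidity, a point $g$ of $\Gamma$ acts as $y\mapsto u(y)+b$, where $u$ is a group automorphism. Its lifts along $[n]\colon Y\rightarrow Y$ are the maps $y\mapsto u(y)+b'$ with $nb'=b$. The pairs consisting of $g$ and a lift form an extension $\Gamma_n$ of $\Gamma$ by $Y[n]$, and $\cY=[Y/\Gamma_n]$. We are thus free to compose the covering $Y\rightarrow\cY$ with $[n]$.

The map $[p]^*$ is zero on $\HH^i(Y,\cO)$ for $i>0$ and on $\HH^i(Y,\Omega^1)$ for all $i$. So it is nilpotent on $\HH^2(Y,\alpha_p)$ and $\HH^2(Y,\Z/p)$, and by (\ref{star}) on $\HH^2(Y,\mu_p)$. Hence it is nilpotent on $\HH^2(Y,M)$. We may therefore assume that $Y\rightarrow\cY$ lifts to $s\colon Y\rightarrow\cY'$.

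For $g\in\Gamma(T)$, the isomorphisms $s\circ g\cong s$ over $\cY$ form an $M$-torsor on $Y_T$. We have $\bH^1(Y,M)=\bHom(M^\vee,\bPic^\circ_Y)$ \cite[Proposition 6.2.1]{Ra1}, and $[n]^*$ acts on this sheaf as $n$. After composing with $[n]$ once more, where $nM=0$, all these torsors are trivial locally on $T$. The pairs consisting of $g$ and a trivialization then form an extension $\Gamma'$ of $\Gamma$ by $\bH^0(Y,M)=M$. The map $s$ descends to a morphism $[Y/\Gamma']\rightarrow\cY'$ of gerbes over $\cY$. It is an isomorphism on bands, so it is an isomorphism.
\end{proof}

\section{Dividing by a Finite Subgroup}

\begin{lemma}\label{class}
Let $\cY$ be $1$-acyclic, and let $N\subset\bH_\cY$ be a finite subgroup scheme. There is a class $\gamma\in\HH^2(\cY,N^\vee)$ with the following property. For every $\chi\in N(T)$, viewed as a character $N^\vee_T\rightarrow\mu$, the image of $\chi_*\gamma$ in $\bH_\cY(T)$ is $\chi$.
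\end{lemma}
\begin{proof}
The group $N$ is a product of a connected group and groups $\Z/p^n$, and we may treat the factors separately. For $N=\Z/p^n$, the claim follows from $\bH_\cY[p^n](k)=\HH^2(\cY,\mu_{p^n})$.

Let $N=\mathrm{Spec}\,A$ be connected, with comultiplication $c$. The universal character gives an exact sequence of bounded groups
\[0\rightarrow N^\vee\rightarrow\cU_A\xrightarrow{\ \delta\ }\cU_{A\otimes A},\qquad\delta(x)=c(x)/(x\otimes x).\]
The inclusion of $N$ is a point of $\bH_\cY(A)$ that vanishes at the origin. By Lemma \ref{acyclic}(3), it is a class $u\in\HH^2(\cY,\cU_A)$. Since the inclusion is a homomorphism, $\delta_*u=0$.

By Lemma \ref{acyclic}(1), $\HH^1(\cY,\mathrm{Coker}\,\delta)=0$, so $\HH^2(\cY,\mathrm{Im}\,\delta)$ injects into $\HH^2(\cY,\cU_{A\otimes A})$. Thus $u$ dies in $\HH^2(\cY,\mathrm{Im}\,\delta)$, and it comes from a class $\gamma\in\HH^2(\cY,N^\vee)$. This is the required property for the universal $\chi$, and hence for every $\chi$.
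\end{proof}

\begin{theorem}\label{divide}
Let $\cY$ be $1$-acyclic of abelian type, and let $N\subset\bH_\cY$ be a finite subgroup scheme. Then there is a gerbe $g\colon\cY'\rightarrow\cY$ banded by $N^\vee$ such that $\cY'$ is a $1$-acyclic quotient stack and the sequence
\[0\rightarrow N\rightarrow\bH_\cY\xrightarrow{g^*}\bH_{\cY'}\rightarrow0\]
is exact.
\end{theorem}
\begin{proof}
Put $M=N^\vee$, and let $\cY'$ be the gerbe with the class $\gamma$ of Lemma \ref{class}. It is a quotient stack by Lemma \ref{gerbe}. We have $g_*\mu=\mu$ and $R^1g_*\mu=N$. Let $\bH'\subset\bH_{\cY'}$ be the kernel of the edge map to $\bH^0(\cY,R^2g_*\mu)$. The Leray spectral sequence gives
\[0\rightarrow\bH^1(\cY',\mu)\rightarrow N\xrightarrow{d_2}\bH_\cY\rightarrow\bH'\rightarrow\bH^1(\cY,N)=0.\]
The class $d_2(\chi)$ is the obstruction to finding a $\mu$-torsor on $\cY'$ on which the band acts through $\chi$. This obstruction is $\pm\chi_*\gamma$. So $d_2$ is the inclusion of $N$ up to sign. It follows that $\cY'$ is $1$-acyclic and that $\bH'=\bH_\cY/N$.

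It remains to prove that $\bH'=\bH_{\cY'}$. Twisting by $M$-torsors defines an action $a\colon BM\times\cY'\rightarrow\cY'$ over $\cY$. Let $\beta$ be a section of $\bH_{\cY'}$. We now know that $\cY'$ is $1$-acyclic, so Lemma \ref{product}(1) gives
\begin{equation}\label{action}
a^*\beta=\pr_1^*\beta_0+\pr_2^*\beta
\end{equation}
for a section $\beta_0$ of $\bH_{BM}$. For $y\in\cY'(T)$, the map $a(-,y)$ identifies $BM\times T$ with the fibre of $g$ over $g(y)$. By (\ref{action}), the restriction of $\beta$ to this fibre equals $\beta_0$ locally on $T$. So it suffices to show that $\beta_0=0$.

Choose $y_0\in\cY'(k)$ and put $i=a(-,y_0)$, so that $\beta_0=i^*\beta$. Let $m$ be the group law of $BM$. Since $i\circ m\cong a\circ(1\times i)$, equation (\ref{action}) gives $m^*\beta_0=\pr_1^*\beta_0+\pr_2^*\beta_0$. If $e$ is the commutator of $\beta_0$, this says
\[e(x+y,\,x'+y')=e(x,x')\,e(y,y').\]
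Setting $y=x'=0$ gives $e(x,y')=1$. Hence $\beta_0=0$ by Lemma \ref{BM}.
\end{proof}

\section{Passing to a Threefold}

\begin{theorem}\label{threefold}
Let $\cY$ be a $1$-acyclic quotient stack. Then there are a $1$-acyclic smooth projective threefold $X$, a morphism $X\rightarrow\cY$ and a line bundle on $X$ that induce isomorphisms
\[\bH_X\cong\bH_\cY\oplus\Q_p/\Z_p,\qquad\HH^2(X,\mu_{q^\infty})\cong\HH^2(\cY,\mu_{q^\infty})\oplus\Q_q/\Z_q\]
for all primes $q\neq p$.
\end{theorem}
\begin{proof}
\emph{Construction.} Write $\cY=[Y/\Gamma]$. Take a faithful representation $V_0$ of $\Gamma$, and put $V=\mathrm{Hom}(k^s,V_0)\oplus k^s$, with the trivial action on $k^s$. In the space of lines $\Pj(V)$, consider the points $(\phi:v)$ with $\phi$ surjective and $v\neq0$. The action on this open set is scheme-theoretically free: an equation $g(\phi,v)=\lambda(\phi,v)$ forces $\lambda=1$, and then $g=1$. For large $s$, the complement has codimension at least $4$.

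Let $P=Y\times\Pj(V)$, let $n=\dim P\geqslant4$, and put $\cP=[P/\Gamma]$. The quotient scheme $Q=P/\Gamma$ is projective and $P\rightarrow Q$ is finite. Over an open set $Q^\circ$ whose complement has dimension at most $n-4$, this map is a $\Gamma$-torsor. So $Q^\circ$ is an open substack of $\cP$, and it is smooth. By Serre vanishing and duality, there is a very ample line bundle $\cL$ on $Q$ such that
\begin{equation}\label{vanish}
\HH^i(P,\cL^{-j})=\HH^i(P,\Omega^1_P\otimes\cL^{-j})=0\qquad(i<n,\ j\geqslant1).
\end{equation}
By Bertini's theorem, $n-3$ general sections of $\cL$ cut out a smooth projective scheme $X\subset Q^\circ$ of dimension $3$. The same sections cut out $X$ in $\cP$, where they form a regular sequence. Let $\cI\subset\cO_\cP$ be the ideal they generate.

\emph{Coherent cohomology.} Let $L_\cP$ be the cotangent complex. Its pullback to $P$ is an extension of $\Omega^1_P$ by the pullback of $L_{B\Gamma}$, and the latter is a sum of trivial bundles in degrees $0$ and $1$. Taking derived $\Gamma$-invariants preserves $D^{\geqslant n}$. So (\ref{vanish}) shows that $R\Gamma(\cP,\cL^{-j})$ and $R\Gamma(\cP,L_\cP\otimes\cL^{-j})$ lie in $D^{\geqslant n}$ for $j\geqslant1$. The Koszul resolution then gives
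\begin{equation}\label{Koszul}
R\Gamma(\cP,\cI),\ R\Gamma(\cP,L_\cP\otimes\cI)\in D^{\geqslant4},\qquad R\Gamma(X,\cL^{-1})\in D^{\geqslant3}.
\end{equation}
In particular, $X$ is connected.

\emph{Flat cohomology.} Let $Z_\bullet$ be the \v{C}ech nerve of a smooth atlas of $\cP$, and let $X_\bullet\subset Z_\bullet$ be the preimage of $X$. For each sheaf $\cF$ in (\ref{star}), let $c(\cF)$ be the cone of $R\Gamma_{\mathrm{\acute et}}(Z_\bullet,\cF)\rightarrow R\Gamma_{\mathrm{\acute et}}(X_\bullet,\cF)$. By (\ref{Koszul}), $c(\cO)\in D^{\geqslant3}$.

By flat descent for the cotangent complex \cite[Section 1.1]{KP}, $c(\Omega^1)$ is the cone of $R\Gamma(\cP,L_\cP)\rightarrow R\Gamma(X,\Omega^1_X)$. It is therefore an extension of $R\Gamma(X,\cI/\cI^2)[1]$ by $R\Gamma(\cP,L_\cP\otimes\cI)[1]$. As $\cI/\cI^2$ is a sum of copies of $\cL^{-1}|_X$, we get $c(\Omega^1)\in D^{\geqslant2}$.

The three sequences (\ref{star}) now show in turn that $c(B\Omega^1)$, $c(Z\Omega^1)$ and $c(\nu)$ lie in $D^{\geqslant2}$. The cone of $R\Gamma(\cP,\mu_p)\rightarrow R\Gamma(X,\mu_p)$ is $c(\nu)[-1]$, so it lies in $D^{\geqslant3}$. By Lemmas \ref{product} and \ref{compare}, $X$ is $1$-acyclic and $\bH_X\cong\bH_\cP\cong\bH_\cY\oplus\Q_p/\Z_p$.

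\emph{Other primes.} Let $\widetilde X\subset P$ be the preimage of $X$. Its complement is smooth of dimension $n$ and is a union of $n-3$ affine open sets. By affine vanishing and Poincar\'e duality, $\HH^i_c(P\setminus\widetilde X,\mu_{q^a})=0$ for $i\leqslant3$. So the cone of $R\Gamma(P,\mu_{q^a})\rightarrow R\Gamma(\widetilde X,\mu_{q^a})$ lies in $D^{\geqslant3}$. By descent, the same holds for $X\subset\cP$, and the projective bundle formula finishes the proof.
\end{proof}

\chapter{Building Blocks: Calculations}\label{ChapCalc}

We now construct the factors in Lemma \ref{cover}, up to isogeny. If a finite group $\Delta$ of order prime to $p$ acts on a stack $\mathcal Z$, then $\bH^i([\mathcal Z/\Delta],\mu)=\bH^i(\mathcal Z,\mu)^\Delta$. We use this to remove cohomology that we do not want.

Call a prime $\ell$ \emph{auxiliary} if $\ell\equiv-1\pmod{8p}$. There are infinitely many such primes. By quadratic reciprocity, $p$ is a square modulo $\ell$ and $-1$ is not. Moreover, $(\ell-1)/2$ is prime to $p$.

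\section{Hom Groups}

Let $\ell$ be an auxiliary prime and $\zeta\in W$ a primitive $\ell$-th root of unity. Put $R=\Z_p[\zeta]$ and $\Delta=\langle\zeta\rangle$.

\begin{proposition}\label{Hom}
Let $M$ and $M'$ be finite commutative group schemes of $p$-power order with actions of $R$. Let $\Delta$ act on $E=M\times M'^\vee$, contragrediently on the second factor. Then $\cY=B(E\rtimes\Delta)$ is $1$-acyclic, and $\bH_\cY\cong\bHom_R(M,M')$.
\end{proposition}
\begin{proof}
Since $\zeta-1$ is a unit, $\bH^1(\cY,\mu)=(E^\vee)^\Delta=0$. By Lemma \ref{BM}, the commutator embeds $\bH_\cY=\bH_{BE}^\Delta$ in the sheaf of $\Delta$-invariant alternating pairings on $E$.

Such a pairing restricts on $M\times M$ to an equivariant homomorphism $M\rightarrow M^\vee$. The generator of $\Delta$ satisfies the minimal polynomial of $\zeta$ over $\Z_p$ on $M$, and that of $\zeta^{-1}$ on $M^\vee$. These polynomials are coprime modulo $p$, because $-1$ is not a power of $p$ modulo $\ell$. So the restriction is trivial, and likewise on $M'^\vee\times M'^\vee$. The pairing is thus determined by its restriction to $M\times M'^\vee$. This restriction is a $\Delta$-equivariant, that is $R$-linear, homomorphism $\phi\colon M\rightarrow M'$.

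Conversely, every such $\phi$ over any base arises from the invariant cocycle
\[\big((x,y),(x',y')\big)\longmapsto\langle\phi(x),y'\rangle.\qedhere\]
\end{proof}

\begin{corollary}\label{blocks}
Let $G$ be $\W_n$ or a finite commutative group scheme of $p$-power order. For every sufficiently large auxiliary prime $\ell$, there is a stack $\cY$ as in Proposition \ref{Hom} with an isogeny $\bH_\cY\rightarrow G$.
\end{corollary}
\begin{proof}
If $G$ is finite and killed by $p^n$, take $M=R/p^n$ and $M'=R\otimes_{\Z_p}G$. Then $\bH_\cY=M'$ is a finite power of $G$, and we project to one factor.

For $G=\W_n$, take $\ell>p^n$ and $M=M'=\W_n[F^n]$. This is an ideal of the ring scheme $\W_n$, so $R\subset W$ acts on it. Multiplication gives a homomorphism $j\colon\W_n\rightarrow\bHom_R(M,M)=\bH_\cY$.

By Dieudonn\'e theory, $\mathrm{End}_k(M)=W_\sigma[F,V]/(F^n,V^n)$ \cite[Chapter III]{De}. Its elements can be written uniquely as
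\[a_0+\sum_{0<i<n}(a_iF^i+a_{-i}V^i),\qquad a_i\in W/p^{n-|i|}.\]
For $0<i<n$, the element $\zeta^{p^i}-\zeta$ is a unit, because $\ell>p^n$. So an endomorphism commutes with $\zeta$ exactly when $a_i=0$ for all $i\neq0$. Thus $j$ is bijective on $k$-points.

For large $a$, the Frobenius $F^a$ is an isogeny from $\bH_\cY$ onto the smooth group $G'=(\bH_{\cY,\red})^{(p^a)}$. The map $j$ induces an isogeny $\W_n\rightarrow G'$ with infinitesimal kernel. A power of the Frobenius of $\W_n$ factors through it, and this gives an isogeny $G'\rightarrow\W_n$.
\end{proof}

\section{Abelian Varieties with Complex Multiplication}

We recall two results on formal groups. A formal group is \emph{of finite type} here if it is commutative and pro-represented by a complete noetherian local $k$-algebra.

\begin{theorem}[Dieudonn\'e, Manin]\label{DM}
Let $\Phi$ be a formal group of finite type over $k$. Then $\Phi_\red$ is smooth and $\Phi/\Phi_\red$ is finite. Moreover, there is an isogeny $D\times\prod_j\widehat\W_{n_j}\rightarrow\Phi_\red$, where $D$ is a connected $p$-divisible group.
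\end{theorem}
\begin{proof}
See \cite[Section II.10]{De} and \cite[Chapter II]{Ma}.
\end{proof}

\begin{theorem}[Artin--Mazur, Bloch, Illusie]\label{AMthm}
Let $Y$ be a smooth projective variety with smooth Picard scheme. Then $\widehat{\Br}(Y)\colon A\mapsto\HH^2(Y,\cU_A)$ is a formal group of finite type with tangent space $\HH^2(Y,\cO)$. The Cartier module of $\widehat{\Br}(Y)_\red$ is $\HH^2(Y,W\cO)$, and $\HH^2(Y,W\cO)\otimes K$ is the part of $\HH^2_\cris(Y/W)\otimes K$ of slopes less than $1$. These identifications are functorial.
\end{theorem}
\begin{proof}
See \cite[Chapter II]{AM} and \cite[II.3]{Il}, or \cite[Section 6.1]{Ya1}.
\end{proof}

In this normalization, a $p$-divisible group of height $h$ and dimension $d$ that is isoclinic has slope $1-d/h$.

\begin{lemma}\label{arith}
Let $h\geqslant1$. There are an integer $m$, a subgroup $H\subset(\Z/m)^\times$, and a character $\varepsilon\colon\Sigma=(\Z/m)^\times/H\rightarrow\{\pm1\}$ with the following properties.

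{\rm (1)} Both $m$ and $|H|$ are prime to $p$, and $p$ has order $h$ in $\Sigma$.

{\rm (2)} $\varepsilon(p)=1$ and $\varepsilon(-1)=-1$.

{\rm (3)} If $p$ is odd, then $|\Sigma|=2h$.
\end{lemma}
\begin{proof}
We first find $m'$ and $H'\subset(\Z/m')^\times$ satisfying (1), with $H'$ of index $h$ when $p$ is odd. For $p=2$, take $m'=2^h-1$ and $H'=1$.

Let $p$ be odd, and let $s^a$ be a prime power exactly dividing $h$. The field $\Q(\mu_{s^a})$ does not contain $\mu_{ps^a}$. It does not contain $p^{1/s}$ either: for $s\neq p$ it is unramified at $p$, and for $s=p$ the field $\Q(p^{1/p})$ is not abelian. A group is never the union of two proper subgroups, so some element of $\mathrm{Gal}(\Q(\mu_{ps^a},p^{1/s})/\Q(\mu_{s^a}))$ moves both $\mu_{ps^a}$ and $p^{1/s}$. By Chebotarev's theorem, there are infinitely many primes $\ell_s\equiv1\pmod{s^a}$ such that $(\ell_s-1)/s^a$ is prime to $p$ and $p$ is not an $s$-th power modulo $\ell_s$. Choose them distinct. Take $m'=\prod_s\ell_s$, and let $H'$ be the product of the groups of $s^a$-th powers modulo $\ell_s$.

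Now choose an auxiliary prime $\ell\nmid m'$. Put $m=m'\ell$, let $H$ be the product of $H'$ with the squares modulo $\ell$, and let $\varepsilon$ be the Legendre symbol modulo $\ell$.
\end{proof}

\begin{proposition}\label{CM}
Let $1\leqslant d\leqslant h$. There is a $1$-acyclic stack $\cY$ of abelian type such that
\[\bH_\cY\cong D\times(\Q_p/\Z_p)^e\times J',\]
where $D$ is a connected isoclinic $p$-divisible group of height $h$ and dimension $d$, and $J'$ is a finite constant group. If $p$ is odd, the factor $(\Q_p/\Z_p)^e$ maps to zero in $\HH^2(\cY,\G_m)$.
\end{proposition}
\begin{proof}
\emph{Construction.} Take $m$, $H$, $\varepsilon$ from Lemma \ref{arith}, and put $\Sigma^\pm=\varepsilon^{-1}(\pm1)$. Let $O\subset\Sigma^+$ be the subgroup generated by $p$, and choose a subset $I\subset O$ with $d$ elements. We use the same letters for subsets of $\Sigma$ and for their preimages in $(\Z/m)^\times$. Put
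\[\Psi_1=I\cup\big(\Sigma^-\setminus(-I)\big),\qquad\Psi_2=\Sigma^-.\]
Each $\Psi_j$ is stable under $H$ and contains exactly one of $a$ and $-a$ for every $a$. So it is a CM type of $\Q(\zeta)$, where $\zeta$ is now a primitive $m$-th root of unity.

The group $\Delta=\langle z\rangle\rtimes H$ acts on the real torus $(\Z[\zeta]\otimes\mathbb R)/\Z[\zeta]$, where $z$ is multiplication by $\zeta$ and $H$ acts by Galois automorphisms. Give this torus the complex structure for which $z$ has the eigenvalues $\zeta^a$, $a\in\Psi_j$, on $\HH^{0,1}$. This is an abelian variety with complex multiplication, and $\Delta$ acts holomorphically because $\Psi_j$ is $H$-stable. It is defined, with its $\Delta$-action, over a number field where it has good reduction \cite{ST}. Fix an embedding $\overline\Q\subset\overline K$, so that $\zeta\in W$, and let $Y_j$ be the resulting reduction over $k$. Put
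\[Y=Y_1\times Y_2,\qquad\cY=[Y/\Delta].\]
The order of $\Delta$ is prime to $p$. As $z-1$ is an isogeny of degree prime to $p$, we have $\bPic_Y[p]^\Delta=0$. So $\cY$ is $1$-acyclic.

\emph{Crystalline cohomology.} The module $\HH^1_\cris(Y_j/W)$ is the sum of eigenlines $M_{j,a}$, $a\in(\Z/m)^\times$, on which $z$ acts by $\zeta^a$. The kernel of Frobenius modulo $p$ is $\HH^0(Y_j,\Omega^1)$. Hence $FM_{j,a}=M_{j,pa}$ for $a\in\Psi_j$, and $FM_{j,a}=pM_{j,pa}$ otherwise. Taking $z$-invariants in the exterior square, we obtain
\[\HH^2_\cris(Y/W)^z=\HH^2_\cris(Y_1/W)^z\oplus\HH^2_\cris(Y_2/W)^z\oplus\bigoplus_aL_a,\qquad L_a=M_{1,a}\otimes M_{2,-a}.\]
The first two summands are spanned by the lines $M_{j,a}\wedge M_{j,-a}$, so they have slope $1$. On the third,
\[FL_a=\begin{cases}L_{pa}&\text{if }a\in I,\\p^2L_{pa}&\text{if }a\in-I,\\pL_{pa}&\text{otherwise.}\end{cases}\]
Therefore the $L_a$ with $a\in O$ span a part of slope $1-d/h$, those with $a\in-O$ span a part of slope $1+d/h$, and the rest has slope $1$. The group $H$ permutes the $L_a$ freely. So the part of $\HH^2_\cris(Y/W)^\Delta$ of slopes less than $1$ has rank $h$ and slope $1-d/h$.

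Similarly, $\HH^2(Y,\cO)^z$ has one basis vector for each $a\in\Psi_1\cap(-\Psi_2)=I$, and no others. Hence $\dim\HH^2(Y,\cO)^\Delta=d$.

\emph{The sheaf $\bH_\cY$.} By Lemma \ref{acyclic}(3), its completion is the direct factor $\Phi=\widehat{\Br}(Y)^\Delta$ of $\widehat{\Br}(Y)$. By Theorems \ref{DM} and \ref{AMthm}, the $p$-divisible part of $\Phi_\red$ is isoclinic of height $h$ and dimension $d$. But the whole tangent space of $\Phi$ has dimension $d$. So $\Phi$ is smooth and has no Witt factor, that is, $\Phi$ is itself such a $p$-divisible group $D$.

The bounded group $\bH_\cY[p^n]$ thus has finite completion, so it is finite. It follows that $\bH_\cY=D\times\bH_\cY(k)$. The $p$-primary group $\bH_\cY(k)$ has finite $p$-torsion, so it has the form $(\Q_p/\Z_p)^e\times J'$.

\emph{The case of odd $p$.} Here $\Sigma=O\cup(-O)$, so the $L_a$ contribute nothing to slope $1$. In characteristic zero, the $z$-invariant rational cohomology of degree two of each factor has type $(1,1)$. By the Lefschetz $(1,1)$-theorem and specialization, the slope $1$ part of $\HH^2_\cris(Y/W)^z\otimes K$ is spanned by divisor classes. Since $\HH^2(Y,\Z_p(1))\otimes\Q=(\HH^2_\cris(Y/W)\otimes K)^{F=p}$ \cite[II.5.5]{Il}, the group $\Br(Y)[p^\infty]^z$ has no nonzero divisible subgroup. The same then holds for $\HH^2(\cY,\G_m)[p^\infty]=\Br(Y)[p^\infty]^\Delta$.
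\end{proof}

\section{The Realization Theorem}

\begin{theorem}\label{main}
Let $\cB$ be an admissible sheaf. Then there is a smooth projective threefold $X$ over $k$ with the following properties.

{\rm (1)} $\HH^1(X,\cO_X)=0$ and $\Pic(X)[p]=0$.

{\rm (2)} $\bBr_X\cong\cB\times(\Q_p/\Z_p)^{r-\rho}$. In particular, $\bB_X\cong\cB$.

{\rm (3)} $\widehat{\Br}(X)\cong\widehat\cB$.

{\rm (4)} If $p$ is odd, or if $\cB$ is bounded, then $r=\rho$.
\end{theorem}
\begin{proof}
Choose an isogeny $\prod_iD_i\times\prod_j\W_{n_j}\times N\rightarrow\cB$ as in Lemma \ref{cover}. For $N$ and for each $\W_{n_j}$, take a stack from Corollary \ref{blocks}, using distinct auxiliary primes. For each $D_i$, take the stack of Proposition \ref{CM} with the same height and dimension. Its $p$-divisible group $D$ admits an isogeny onto $D_i$, and hence so does $D\times J'$.

Let $\cY$ be the product of all these stacks. By Lemma \ref{product}, it is $1$-acyclic of abelian type, and
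\[\bH_\cY\cong\cB_0\times(\Q_p/\Z_p)^e,\]
where $\cB_0$ admits an isogeny onto $\cB$. Apply Theorem \ref{divide} to the kernel of this isogeny. We obtain a $1$-acyclic quotient stack $\cY'$ with $\bH_{\cY'}\cong\cB\times(\Q_p/\Z_p)^e$. Theorem \ref{threefold} then gives a $1$-acyclic threefold $X$ with
\[\bH_X\cong\cB\times(\Q_p/\Z_p)^{e+1}.\]
This proves (1), and (3) follows from Lemma \ref{acyclic}(3).

By (1), the scheme $\bPic_X$ is \'etale. By (\ref{Kummer}), $\bBr_X$ is therefore the quotient of $\bH_X$ by the constant divisible group $\Pic(X)\otimes\Q_p/\Z_p$. Since $\cB(k)$ has finite exponent, this group lies in the factor $(\Q_p/\Z_p)^{e+1}$. Hence $\bBr_X$ is the product of $\cB$ and a constant divisible group. The latter is $(\Q_p/\Z_p)^{r-\rho}$ by (\ref{known}), which proves (2).

The last copy of $\Q_p/\Z_p$ in $\bH_X$ comes from a line bundle, so it dies in $\Br(X)$. If $\cB$ is bounded, then $e=0$. If $p$ is odd, the other $e$ copies die in $\Br(X)$ by Proposition \ref{CM}. This proves (4).
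\end{proof}

\part{Further Topics}\label{Part3}

\chapter{Applications and Questions}

\section{Unipotent Groups}

\begin{corollary}\label{unip}
Let $G$ be a commutative unipotent algebraic group over $k$, not necessarily connected. Then there is a smooth projective threefold $X$ such that
\[\Br(X)\cong\HH^3(X,\Z_p(1))[p^\infty]\cong G(k),\]
where the second map is an isomorphism of quasi-algebraic groups.
\end{corollary}
\begin{proof}
The group $G$ is bounded. Theorem \ref{main} gives a threefold with $\bBr_X\cong G$, and Remark \ref{quasi} identifies the quasi-algebraic structure.

It remains to treat the primes $q\neq p$. In the proof of Theorem \ref{main} we have $\cY'=B\Gamma'$, where $\Gamma'$ has a normal subgroup scheme of $p$-power order whose quotient $C$ is a product of groups of distinct prime orders. So $C$ is cyclic, and $\HH^2(\cY',\mu_{q^\infty})\cong\HH^2(C,\Q_q/\Z_q)=0$. By Theorem \ref{threefold}, $\HH^2(X,\mu_{q^\infty})$ comes from a line bundle. Hence $\Br(X)[q^\infty]=0$.
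\end{proof}

\section{Formal Brauer Groups}

\begin{corollary}\label{formal}
Every formal group $\Phi$ of finite type over $k$ is isomorphic to $\widehat{\Br}(X)$ for a smooth projective threefold $X$ with $\HH^1(X,\cO_X)=0$.
\end{corollary}
\begin{proof}
As in Lemma \ref{cover}, we have $\Phi=\Phi_\red+\Phi[F^a]$ for large $a$. By Theorem \ref{DM}, there is an admissible sheaf $\cB_0=D\times\prod_j\W_{n_j}\times\Phi[F^a]$ and a surjection $\widehat\cB_0\rightarrow\Phi$ whose kernel $N$ is finite and infinitesimal.

The sheaf $\cB=\cB_0/N$ contains the connected $p$-divisible group $D/(D\cap N)$ with bounded quotient, so it is admissible. A point of $\widehat\cB(A)$ lifts to $\widehat\cB_0$ over an $N$-torsor, which is the spectrum of a finite flat local $A$-algebra. Thus $\widehat\cB=\widehat\cB_0/N=\Phi$. Now apply Theorem \ref{main}(3).
\end{proof}

\begin{corollary}
Every $F$-isocrystal over $k$ with slopes in $[0,1)$ is the part of $\HH^2_\cris(X/W)\otimes K$ of slopes less than $1$ for a smooth projective threefold $X$. If $p$ is odd, the slope $1$ part can be taken to be spanned by divisor classes.
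\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to a connected $p$-divisible group with the given isocrystal, and use Theorem \ref{AMthm}.
\end{proof}

The following table records a few examples.
\begin{center}
\begin{tabular}{c|c|c|c}
$\bB_X$&$U$&$J$&$\widehat{\Br}(X)$\\\hline
$\W_n$&$\W_n$&$0$&$\widehat\W_n$\\
$\{(x_0,x_1)\in\W_2:x_0^p=x_0\}$&$\G_a$&$\Z/p$&$\widehat\G_a$\\
$\alpha_p$&$0$&$0$&$\alpha_p$\\
$D$ of dimension $1$ and height $h$&$0$&$0$&$D$
\end{tabular}
\end{center}
The first row shows that $\dim U[p]$ does not bound the exponent of $U$ in general. In the second row, the extension of $J$ by $U(k)$ does not split, even as an extension of abstract groups. The last row gives threefolds with $h^{0,2}=1$ whose formal Brauer group has any prescribed height.

\section{Surfaces and the Divisible Part}\label{open}

Theorem \ref{main} does not hold for surfaces. By a result of Ekedahl, the Dieudonn\'e module of the infinitesimal quotient of the flat formal Brauer group embeds in $\HH^3(X,W\cO_X)$, see \cite[Proposition III.8.1]{Ek} or \cite[Section 6.1]{Ya1}. For a surface this group vanishes. So the completion of $\bB_X$ is smooth, and $\alpha_p$ does not occur. We do not know whether every connected commutative unipotent quasi-algebraic group is the group $U$ of a surface. Cutting our threefolds by one more hypersurface adds new classes to $\HH^2(\cO)$, which our method does not control.

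When $p=2$ and $\cB$ is not bounded, we do not know whether one can always take $r=\rho$. More generally, the possible pairs $(\bB_X,\,r-\rho)$ remain to be determined, and here restrictions are expected. For example, over $\overline{\mathbb F}_p$ the Tate conjecture predicts that $r=\rho$ whenever $\bB_X$ is bounded, since $\HH^2_\cris(X/W)$ is then of pure slope $1$.

\begin{thebibliography}{SGA7}
\bibitem[ABM]{ABM} B. Antieau, B. Bhatt and A. Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma 9 (2021), e49.
\bibitem[Ar]{Ar} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 543--567.
\bibitem[AM]{AM} M. Artin and B. Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 87--131.
\bibitem[BO]{BO} D. Bragg and M. Olsson, \emph{Representability of cohomology of finite flat abelian group schemes}, arXiv:2107.11492.
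\bibitem[CZ]{CZ} S. Cotner and B. Zavyalov, \emph{Lefschetz theorems in flat cohomology and applications}, preprint.
\bibitem[De]{De} M. Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. 302, Springer, 1972.
\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.
\bibitem[Ek]{Ek} T. Ekedahl, \emph{On the multiplicative properties of the de Rham--Witt complex. II}, Ark. Mat. 23 (1985), 53--102.
\bibitem[Gr]{Gr} L. Grammatica, \emph{Formal smoothness of the Artin--Mazur formal groups}, preprint.
\bibitem[GSY]{GSY} L. Grammatica, A. N. Skorobogatov and Y. Yang, \emph{Brauer groups of abelian varieties over fields of finite characteristic}, arXiv:2511.08840.
\bibitem[Il]{Il} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 501--661.
\bibitem[IR]{IR} L. Illusie and M. Raynaud, \emph{Les suites spectrales associ\'ees au complexe de de Rham--Witt}, Publ. Math. IH\'ES 57 (1983), 73--212.
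\bibitem[KP]{KP} D. Kubrak and A. Prikhodko, \emph{Hodge-to-de Rham degeneration for stacks}, Int. Math. Res. Not. (2022).
\bibitem[LY]{LY} S. Li and Y. Yang, \emph{On de Rham--Witt cohomology of classifying stacks}, arXiv:2604.03062.
\bibitem[Ma]{Ma} Yu. I. Manin, \emph{The theory of commutative formal groups over fields of finite characteristic}, Russian Math. Surveys 18 (1963), no.~6, 1--83.
\bibitem[Mi]{Mi} J. S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.
\bibitem[Ra1]{Ra1} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970), 27--76.
\bibitem[Ra2]{Ra2} M. Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque 64 (1979), 87--148.
\bibitem[Se1]{Se1} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico, 1958, 24--53.
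\bibitem[Se2]{Se2} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Math. 117, Springer, 1988.
\bibitem[ST]{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.
\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.
\bibitem[Sk]{Sk} A. N. Skorobogatov, \emph{Boundedness of the $p$-primary torsion of the Brauer group of products of varieties}, with an appendix by A. Petrov, preprint.
\bibitem[Ya1]{Ya1} Y. Yang, \emph{$p$-primary torsion of the Brauer group in characteristic $p$}, PhD thesis, Imperial College London, 2025, arXiv:2410.09969.
\bibitem[Ya2]{Ya2} Y. Yang, \emph{Unipotent Brauer groups of abelian varieties: the supersingular staircase and low-dimensional classifications}, arXiv:2612.50638.
\bibitem[Zh]{Zh} Y. Zhang, \emph{Higher dimensional dominoes in de Rham--Witt cohomology}, arXiv:2607.26323.
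\end{thebibliography}

\end{document}
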